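\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\nom}{{\rm nom}}
\newcommand{\tru}{{\rm true}}
\newcommand{\e}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Quantum risk-sensitive and minimax estimation\\ with exact error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider robust estimation for a finite-dimensional quantum system observed through repeated interactions with a field. We introduce a risk-sensitive filter whose cost bounds the true accumulated mean square error, and show that the time-ordered cost used by Yamamoto and Bouten lacks this property. We then determine the best bound that any estimator can guarantee, and attain it with a recursion for a single matrix on the system space. The field may be prepared by an unknown environment with quantum memory. The results include photon number bounds that remain finite when the relative entropy to the vacuum is infinite. Three examples are solved in closed form.
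\end{abstract}

\section{Introduction}

A filter turns a noisy measurement record into a running estimate of a quantity that cannot be observed directly. Its design rests on a model, and the least mean square filter is optimal only as long as that model is correct. A classical remedy is to minimize the expected exponential of the accumulated squared error. The resulting {\it risk-sensitive filter} is recursive, and it bounds the error under an unknown true model in terms of relative entropy \cite{boel,djp}. A related remedy is {\it minimax filtering}, where one designs the optimal filter for a least favourable model \cite{verdu,levy}.

For quantum systems the least mean square filter is due to Belavkin \cite{belavkin}; see \cite{bhj} for the discrete model used here. Its stability with respect to the initial state is studied in \cite{vanhandel} and reviewed in \cite{liang}, and robust estimators for uncertain linear quantum systems are given in \cite{yamamoto,roy}. Quantum risk-sensitive control was introduced by James \cite{james1,james2}, and the corresponding estimation theory by Yamamoto and Bouten \cite{yb}. This theory is less complete than the classical one, because estimation errors at different times do not commute.

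We begin by recalling the available bounds.

\subsection{Known bounds for quantum risk-sensitive estimation}

Let $j_l(X)$ be a system observable at time $l$ and let $\mathfrak u_l$ be an estimate of it. Given weights $w_l>0$, put
\begin{equation}\label{error-op}
 E_l=w_l|j_l(X)-\mathfrak u_l|^2,\qquad E(u)=\sum_{l=1}^N E_l .
\end{equation}
The quantity to be controlled is $\mathbb P_\tru[E(u)]$, the accumulated mean square error in the unknown true state. The estimator of \cite{yb} minimizes the nominal expectation of the time-ordered operator
\[
 Z(u)=\e^{E_1/2}\cdots\e^{E_{N-1}/2}\,\e^{E_N}\,\e^{E_{N-1}/2}\cdots\e^{E_1/2}.
\]
The main robustness result of that paper \cite[Theorem 6.1]{yb} reads
\begin{equation}\label{yb-bound}
 \mathbb P_\tru[\log Z(u)]\le\log\mathbb P_\nom[Z(u)]+R(\rho^\tru\|\rho^\nom),
\end{equation}
where $R$ is the quantum relative entropy, $\rho^\tru$ and $\rho^\nom$ are initial states, and the field is in the vacuum. The cost has a recursive information state. However, $\log Z(u)$ agrees with $E(u)$ only to leading order.

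Vladimirov, Petersen and James \cite{vpj1,vpj2,vpj3} use the {\it quadratic-exponential functional} instead. They work with linear systems, but their basic inequality \cite{vpj1} also holds in our setting. For true and nominal system-field density matrices $\Omega$ and $\Omega^\nom$, it gives
\begin{equation}\label{qef-bound}
 \mathbb P_\tru[E(u)]\le\log\mathbb P_\nom[\e^{E(u)}]+R(\Omega\|\Omega^\nom).
\end{equation}
Here the left-hand side is the desired one. On the other hand, the exponential of the sum does not factor over time, so the recursion of \cite{yb} is lost. As noted in \cite{vpj1}, equality need not be attainable. Finally, if the nominal field is the vacuum, then the relative entropy is infinite for every other field state.

\subsection{Organization of the paper}

We address these limitations with three results.
\begin{enumerate}
\item Changing one step of the filter of \cite{yb} yields a recursive cost that bounds $\mathbb P_\tru[E(u)]$ itself, for all weights and all true system-field states (Theorem \ref{thm-rs}).
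\item For any convex measure of uncertainty in the class of Section III-C, we find the smallest bound achievable by any estimator, a true model that attains it, and a recursive minimax estimator (Theorems \ref{thm-minimax}--\ref{thm-storage}). For a vacuum field and an unknown initial state, this estimator is a Belavkin filter with a suitably chosen initial condition. Its bound is never larger than \eqref{qef-bound}, and it can be smaller by an arbitrarily large factor.
\item For a nominal vacuum field, we bound the error in terms of the true mean photon flux. The bound is independent of the horizon and requires no mixing or observability assumption (Theorem \ref{thm-photon}).
\end{enumerate}

Several of our tools come from other areas. The update $\exp(\log\sigma+K)$ is the matrix exponentiated gradient step of Tsuda, R\"atsch and Warmuth \cite{tsuda}. It is combined with contractive dynamics in the online learning methods of \cite{hall,chen}, where no measurement acts back on the tracked state. The description of an adversary through reduced density matrices comes from quantum interactive proofs \cite{kw,gw}. Least favourable models are standard in classical filtering \cite{verdu,levy} and appear in static quantum tomography \cite{quadeer}. Dissipation inequalities for quantum systems driven by exosystems are developed in \cite{jg}. To our knowledge, the three filtering results above are new. They are all in finite dimensions and discrete time.

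Section II collects facts on relative entropy, and Section III describes the uncertain system. The risk-sensitive filter is given in Section IV and the minimax estimator in Section V. Section VI treats stray photons, and Section VII contains the examples.

\section{Quantum relative entropy and duality}

All Hilbert spaces are finite-dimensional. For positive semidefinite matrices, not necessarily of unit trace, let
\[
 R(\rho\|\sigma):=\Tr[\rho(\log\rho-\log\sigma)]\quad\mbox{if }\supp\rho\subseteq\supp\sigma,
\]
and $R(\rho\|\sigma):=+\infty$ otherwise. This function is jointly convex, lower semicontinuous and positively homogeneous, and it does not increase under completely positive trace-preserving maps \cite{ohya,watrous}. In particular, if $\mathcal I^y$ are completely positive maps whose sum preserves the trace, then
\begin{equation}\label{dpi}
 \sum_yR(\mathcal I^y(\rho)\|\mathcal I^y(\sigma))\le R(\rho\|\sigma).
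\end{equation}
Moreover, $\sum_iR(\rho_i\|\sigma_i)\ge0$ whenever $\sum_i\Tr\rho_i=\sum_i\Tr\sigma_i$.

Let $\omega\ge0$ act on a tensor product and let $\omega_1$ be its partial trace over the second factor. If $\phi$ is a density matrix on the second factor, then expanding the logarithms gives
\begin{equation}\label{chain}
 R(\omega\|\sigma\otimes\phi)=R(\omega_1\|\sigma)+R(\omega\|\omega_1\otimes\phi).
\end{equation}
The two sides are infinite together.

\begin{definition}[Exponential tilt]
For $\sigma\ge0$ and $K=K^*$, let $\mathcal H(\sigma,K)$ equal $\exp(\log\sigma+\Pi K\Pi)$ on $\supp\sigma$ and zero on its orthogonal complement. Here $\Pi$ is the projection onto $\supp\sigma$.
\end{definition}

The tilt has the same support as $\sigma$, and by its definition
\begin{equation}\label{tilt}
 R(\rho\|\mathcal H(\sigma,K))=R(\rho\|\sigma)-\Tr(\rho K).
\end{equation}
For $\sigma\ne0$, this implies the usual duality relation over density matrices $\rho$,
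\begin{equation}\label{duality}
 \max_\rho\big[\Tr(\rho K)-R(\rho\|\sigma)\big]=\log\Tr\mathcal H(\sigma,K),
\end{equation}
whose unique maximizer is $\mathcal H(\sigma,K)/\Tr\mathcal H(\sigma,K)$.

We also use Sion's minimax theorem \cite{sion} in the following form. Let $f$ be a real function on a product of two convex sets, one of which is compact. If $f$ is convex and lower semicontinuous in the first variable, and concave and upper semicontinuous in the second, then $\inf\sup f=\sup\inf f$.

\section{The discrete field and quantum uncertain systems}

We first describe the interaction and the estimators. We then specify the possible true models and a measure of their distance from the nominal one.

\subsection{System-field interaction}

The system has a $d$-dimensional Hilbert space $\mathsf H$, and the field consists of $N$ slices with Hilbert space $\mathsf F$. At time $l$, a unitary $M_l$ acts on the system and the $l$-th slice. The slice is then measured with nonzero orthogonal projections $P^y$, $y\in\mathsf Y$, that sum to the identity. One step is described by the maps
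\begin{equation}\label{instrument}
 \mathcal I_l^y(\omega):=\Tr_{\mathsf F}\big[(I\otimes P^y)M_l\,\omega M_l^*\big].
\end{equation}
They are completely positive, and their sum preserves the trace. The nominal initial state is $\Omega^\nom=\rho^\nom\otimes\phi^{\otimes N}$. In \cite{yb}, $\mathsf F=\mathbb C^2$, $\phi=\Phi\Phi^*$ is the vacuum, and $P^\pm=(I\pm\sigma_x)/2$. An unknown constant parameter is treated there as a register in $\mathsf H$, and the same can be done here.

A {\it record} is a word $h=(y_1,\ldots,y_l)$ of length $|h|=l$. We write $\emptyset$ for the empty record and $hy$ for $h$ followed by $y$. Fix a self-adjoint system observable $X$, let $\mathsf U$ be the smallest interval containing its spectrum, and let $\Delta$ be the length of $\mathsf U$. An {\it estimator} is a family $u=(u_h)_{1\le|h|\le N}$ of points of $\mathsf U$. Nothing is lost by this restriction, since moving $u_h$ to the nearest point of $\mathsf U$ decreases the matrix
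\[
 K_h:=w_{|h|}(X-u_h)^2 .
\]
The operators in Eq.\ \eqref{error-op} are $j_l(X)=U(l)^*XU(l)$, with $U(l)=M_l\cdots M_1$, and $\mathfrak u_l=\sum_{|h|=l}u_h\,j_l(P^{y_1}\otimes\cdots\otimes P^{y_l})$.

\subsection{Quantum uncertain systems}

We allow the field to be produced by an unknown {\it environment}. It has a quantum memory of arbitrary finite dimension, which may initially be entangled with the system. Before step $l$, it produces the $l$-th slice by applying to its memory a channel that may depend on the past record. After the measurement, the slice is returned to the memory.

Let $\rho_h$ be the unnormalized system state after the record $h$, so that $\Tr\rho_h$ is the probability of $h$. Let $\omega_h$ be the unnormalized joint state of the system and the next slice, just before they interact. Since the environment does not act on the system directly, these matrices form a scenario in the following sense.

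\begin{definition}[Scenario]
A {\it scenario} $s$ consists of matrices $\rho_h\ge0$ $(|h|\le N)$ and $\omega_h\ge0$ $(|h|<N)$ such that
\begin{equation}\label{scenario}
 \Tr\rho_\emptyset=1,\qquad \Tr_{\mathsf F}\omega_h=\rho_h,\qquad \rho_{hy}=\mathcal I^y_{|h|+1}(\omega_h).
\end{equation}
The true accumulated mean square error of the estimator $u$ is
\[
 J(u,s):=\sum_{1\le|h|\le N}\Tr(\rho_hK_h).
\]
\end{definition}

The scenarios form a compact convex set. The next lemma, which follows the argument of \cite{kw,gw}, shows that all of them are physical.

\begin{lemma}\label{lem-realize}
Every scenario is produced by some environment.
\end{lemma}

\begin{IEEEproof}
Start with a purification $\xi_\emptyset$ of $\rho_\emptyset$. Suppose that after the record $h$ the system and the memory $\mathsf E$ are described by a vector $\xi_h$ that purifies $\rho_h$. Choose a purification $\eta_h\in\mathsf H\otimes\mathsf F\otimes\mathsf E'$ of $\omega_h$, with $\dim\mathsf E'\ge\dim\mathsf E$. By Eq.\ \eqref{scenario}, $\eta_h$ also purifies $\rho_h$. Hence there is an isometry $\mathsf E\to\mathsf F\otimes\mathsf E'$ that takes $\xi_h$ to $\eta_h$, and the environment applies it. The vector $\xi_{hy}=P^yM_{|h|+1}\eta_h$ purifies $\rho_{hy}$, with $\mathsf F\otimes\mathsf E'$ as the new memory. The claim follows by induction.
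\end{IEEEproof}

Any density matrix $\Omega$ on $\mathsf H\otimes\mathsf F^{\otimes N}$ defines an environment, which stores the slices and releases them in order. We call its scenario {\it prepared} and denote it by $s_\Omega$. In this case
\[
 J(u,s_\Omega)=\Tr[\Omega E(u)]=\mathbb P_\tru[E(u)].
\]
The nominal scenario is $s^\nom=s_{\Omega^\nom}$, and it satisfies $\omega_h^\nom=\rho_h^\nom\otimes\phi$. An unknown time-varying parameter of the interaction is also covered: one adds a register holding the parameter to each slice and lets $M_l$ be controlled by that register.

\subsection{The size of the uncertainty}

\begin{definition}[Penalty]
A {\it penalty} is a function of the form
\[
 C(s)=c_0(\rho_\emptyset)+\sum_{|h|<N}c(\omega_h),
\]
where $c_0$ and $c$ are convex, lower semicontinuous and $[0,+\infty]$-valued. We require that $c$ is positively homogeneous, that $c_0(\rho^\nom)=0$, and that $c(\rho\otimes\phi)=0$ for all $\rho\ge0$.
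\end{definition}

Two choices are of particular interest. The {\it entropic penalty} $C^R$ is given by
\[
 c_0(\rho)=R(\rho\|\rho^\nom),\qquad c(\omega)=R(\omega\|\Tr_{\mathsf F}\omega\otimes\phi).
\]
For $\phi=\Phi\Phi^*$, a {\it photon number penalty} has $c(\omega)=\gamma\Tr[\omega(I\otimes\Lambda)]$, where $\gamma>0$ and $\Lambda=I-\Phi\Phi^*$. For a two-level slice, $\Lambda$ is the number operator.

\begin{lemma}\label{lem-prepared}
For every $\Omega$ we have $C^R(s_\Omega)\le R(\Omega\|\Omega^\nom)$. If $\Omega=\rho\otimes\phi^{\otimes N}$, then both sides equal $R(\rho\|\rho^\nom)$.
\end{lemma}

\begin{IEEEproof}
For $|h|=l$, let $\Omega_h$ be the unnormalized state of the system and the last $N-l$ slices, and put $r_h=R(\Omega_h\|\rho_h\otimes\phi^{\otimes(N-l)})$. For $l<N$, Eqs.\ \eqref{chain} and \eqref{dpi} give
\[
 r_h=c(\omega_h)+R(\Omega_h\|\omega_h\otimes\phi^{\otimes(N-l-1)})\ge c(\omega_h)+\sum_yr_{hy}.
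\]
Since $r_h=0$ for $|h|=N$, we obtain $r_\emptyset\ge\sum_{|h|<N}c(\omega_h)$. By Eq.\ \eqref{chain}, $R(\Omega\|\Omega^\nom)=c_0(\rho_\emptyset)+r_\emptyset$, which proves the inequality. In the product case $r_\emptyset=0$.
\end{IEEEproof}

\section{Quantum risk-sensitive filtering}

In this section we define the information state, prove the error bound, and explain how the estimator is calculated.

\subsection{The information state and the error bound}

\begin{definition}
The {\it risk-sensitive information density matrix} of an estimator $u$ is defined by
\begin{equation}\label{rs-filter}
 \varrho_\emptyset=\rho^\nom,\qquad
 \varrho_{hy}=\mathcal H\big(\mathcal I^y_{|h|+1}(\varrho_h\otimes\phi),\,K_{hy}\big).
\end{equation}
The associated cost is $F(u):=\sum_{|h|=N}\Tr\varrho_h$.
\end{definition}

Up to normalization and the time at which the loss is inserted, the filter of \cite{yb} is Eq.\ \eqref{rs-filter} with $\e^{K/2}\sigma\e^{K/2}$ in place of $\mathcal H(\sigma,K)$. The two updates agree when $\sigma$ and $K$ commute, so both extend the classical filter. Note that $\supp\varrho_h=\supp\rho_h^\nom$ for every $u$, and hence $F(u)>0$.

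\begin{theorem}\label{thm-rs}
For every estimator $u$ and every scenario $s$,
\begin{equation}\label{rs-bound}
 J(u,s)+\sum_{|h|=N}R\big(\rho_h\,\|\,\varrho_h/F(u)\big)\le\log F(u)+C^R(s),
\end{equation}
and the sum on the left is nonnegative. In particular, for every true system-field state $\Omega$,
\begin{equation}\label{rs-prepared}
 \mathbb P_\tru\Big[\sum_{l=1}^Nw_l|j_l(X)-\mathfrak u_l|^2\Big]\le\log F(u)+R(\Omega\|\Omega^\nom).
\end{equation}
\end{theorem}

\begin{IEEEproof}
We may assume $C^R(s)<\infty$. For $|h|=l-1$, we apply Eqs.\ \eqref{tilt}, \eqref{dpi} and \eqref{chain} in this order:
\begin{align*}
 \sum_y\big[R(\rho_{hy}\|\varrho_{hy})+\Tr(\rho_{hy}K_{hy})\big]
 &=\sum_yR\big(\mathcal I_l^y(\omega_h)\,\|\,\mathcal I_l^y(\varrho_h\otimes\phi)\big)\\
 &\le R(\omega_h\|\varrho_h\otimes\phi)=R(\rho_h\|\varrho_h)+c(\omega_h).
\end{align*}
By induction all these terms are finite. Summing over $|h|<N$ and using $R(\rho_\emptyset\|\varrho_\emptyset)=c_0(\rho_\emptyset)$, we find
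\[
 J(u,s)+\sum_{|h|=N}R(\rho_h\|\varrho_h)\le C^R(s).
\]
Adding $\log F(u)$ to both sides gives Eq.\ \eqref{rs-bound}, because $\sum_{|h|=N}\Tr\rho_h=1$. The sum in Eq.\ \eqref{rs-bound} is nonnegative since the matrices $\varrho_h/F(u)$ also have total trace one. Eq.\ \eqref{rs-prepared} now follows from Lemma \ref{lem-prepared}.
\end{IEEEproof}

Thus the left-hand side of \eqref{qef-bound} and the recursive structure behind \eqref{yb-bound} can be obtained together. Section VII-A shows that $F(u)$ cannot be replaced by $\mathbb P_\nom[Z(u)]$.

\begin{remark}
The conditional bound in \cite[Theorem 6.2]{yb} contains the unknown relative entropy between the true conditional state and the normalized information state. For the filter \eqref{rs-filter}, the true mean of this quantity is controlled. Indeed, it differs from the sum in Eq.\ \eqref{rs-bound} by the nonnegative classical relative entropy between the distributions $\Tr\rho_h$ and $\Tr\varrho_h/F(u)$.
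\end{remark}

\begin{remark}
The proof of Eq.\ \eqref{rs-bound} is unchanged if $K_h$ is any self-adjoint matrix and $M_l$ depends on the past record. The bound therefore applies to measurement feedback control as well.
\end{remark}

\subsection{Calculating the estimator}

Different branches of the record share no decision variables. Hence $\min_uF(u)=f_0(\rho^\nom)$, where
\[
 f_N(\varrho)=\Tr\varrho,\qquad
 f_{l-1}(\varrho)=\sum_y\min_{x\in\mathsf U}f_l\Big(\mathcal H\big(\mathcal I^y_l(\varrho\otimes\phi),\,w_l(X-x)^2\big)\Big).
\]
This dynamic program has the same state space as the one in \cite{yb}.

A cheaper rule is to choose $u_h$ so as to minimize $\Tr\varrho_h$. For $\sigma\ne0$, the function
\[
 x\mapsto\log\Tr\mathcal H(\sigma,w(X-x)^2)=wx^2+\log\Tr\mathcal H(\sigma,wX^2-2wxX)
\]
is strictly convex by Eq.\ \eqref{duality}. Setting its derivative to zero shows that $u_h$ is the unique solution of the scalar equation $u_h=\Tr(\varrho_hX)/\Tr\varrho_h$. Theorem \ref{thm-rs} holds for every estimator, so it covers this rule too.

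\section{Quantum minimax filtering}

The inequality \eqref{dpi} is usually strict, so Theorem \ref{thm-rs} need not be sharp. We now fix an arbitrary penalty $C$ and find the smallest constant $\Gamma$ for which some estimator satisfies $J(u,s)\le\Gamma+C(s)$ for all $s$.

\subsection{The optimal bound}

For $\rho\ge0$, let $v(\rho):=\min_{x\in\mathsf U}\Tr[\rho(X-x)^2]$. If $\rho\ne0$, the unique minimizer is $\Tr(\rho X)/\Tr\rho$. Starting from $g_N=0$, define
\begin{align}
 Q_l(\omega)&:=\sum_y\big(w_lv+g_l\big)\big(\mathcal I^y_l(\omega)\big)-c(\omega),\nonumber\\
 g_{l-1}(\rho)&:=\max\{Q_l(\omega)~:~\omega\ge0,~\Tr_{\mathsf F}\omega=\rho\},\label{bellman}\\
 \Gamma&:=\max\{g_0(\rho)-c_0(\rho)~:~\rho\ge0,~\Tr\rho=1\}.\label{Gamma}
\end{align}
By backward induction, each $g_l$ is finite, nonnegative, concave, positively homogeneous and upper semicontinuous, and the maxima exist. Nonnegativity follows by taking $\omega=\rho\otimes\phi$, and concavity and homogeneity follow because the constraint is linear. For semicontinuity, note that maximizers belonging to a convergent sequence of matrices $\rho$ have a convergent subsequence, whose limit is feasible.

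Choose a maximizer $\rho^\star$ in Eq.\ \eqref{Gamma}. Choose also maximizers $\omega_l^\star(\rho)$ in Eq.\ \eqref{bellman} that are positively homogeneous in $\rho$. The {\it least favourable scenario} $s^\star$ is generated by $\rho^\star_\emptyset=\rho^\star$ and $\omega^\star_h=\omega^\star_{|h|+1}(\rho^\star_h)$. Its penalty is finite, and by Lemma \ref{lem-realize} it is produced by an environment.

\begin{theorem}\label{thm-minimax}
The following statements hold.
\begin{enumerate}
\item[(i)] There is an estimator $u^\star$ such that $J(u^\star,s)\le\Gamma+C(s)$ for every scenario $s$.
\item[(ii)] Every estimator satisfies $J(u,s^\star)\ge\Gamma+C(s^\star)$.
\item[(iii)] Any estimator as in (i) satisfies $u^\star_h=\Tr(\rho_h^\star X)/\Tr\rho_h^\star$ whenever $\rho_h^\star\ne0$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
On the convex set of scenarios with finite penalty, define
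\begin{equation}\label{Theta}
 \Theta(s):=\min_uJ(u,s)-C(s)=\sum_{1\le|h|\le N}w_{|h|}v(\rho_h)-C(s).
\end{equation}
Inserting the definition of $Q_l$ and cancelling terms, we obtain
\[
 \Gamma-\Theta(s)=\big[\Gamma-g_0(\rho_\emptyset)+c_0(\rho_\emptyset)\big]
 +\sum_{|h|<N}\big[g_{|h|}(\rho_h)-Q_{|h|+1}(\omega_h)\big].
\]
Every bracket is nonnegative, and every bracket vanishes for $s=s^\star$. Therefore $\max_s\Theta(s)=\Theta(s^\star)=\Gamma$, which proves (ii).

The function $J(u,s)-C(s)$ is convex and continuous in $u$, which ranges over a compact convex set. It is concave and upper semicontinuous in $s$. By Sion's theorem,
\[
 \min_u\sup_s\,[J(u,s)-C(s)]=\sup_s\Theta(s)=\Gamma .
\]
The minimum exists because a supremum of continuous functions is lower semicontinuous. This proves (i). Finally, (i) and (ii) imply that $u^\star$ minimizes $J(\,\cdot\,,s^\star)$, which gives (iii).
\end{IEEEproof}

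We call an estimator as in (i) a {\it minimax estimator}. For the entropic penalty, Theorem \ref{thm-rs} and part (ii) give $\Gamma\le\log F(u)$ for all $u$.

\begin{remark}
Suppose that we only know $C(s)\le r$, with $r>0$, and let $\Gamma_\theta$ be the constant for the penalty $\theta C$. Then
\[
 \min_u\max_{C(s)\le r}J(u,s)=\inf_{\theta>0}\,(\Gamma_\theta+\theta r).
\]
To see this, exchange the minimum and the maximum and apply Lagrange duality to the resulting concave problem. Slater's condition holds because $C(s^\nom)=0$.
\end{remark}

\subsection{The minimax filter for the entropic penalty}

Part (iii) of Theorem \ref{thm-minimax} does not determine the estimator on records that are impossible under $s^\star$. For the entropic penalty, this causes no difficulty.

\begin{theorem}\label{thm-entropic}
Let $C=C^R$. Every record that has positive probability in some scenario of finite penalty also has positive probability in $s^\star$. On these records the minimax estimator is unique, and it is given by
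\begin{equation}\label{minimax-filter}
 \hat\rho_0=\rho^\star,\qquad
 \hat\rho_l=\frac{\mathcal I_l^{y_l}(\omega_l^\star(\hat\rho_{l-1}))}{\Tr\mathcal I_l^{y_l}(\omega_l^\star(\hat\rho_{l-1}))},\qquad
 u^\star_{(y_1,\ldots,y_l)}=\Tr(\hat\rho_lX).
\end{equation}
\end{theorem}

\begin{IEEEproof}
For $A,B\ge0$, the inclusion $\supp A\subseteq\supp B$ means that $A\le tB$ for some $t>0$, so it is preserved by positive maps. By induction on $|h|$, a scenario of finite penalty therefore satisfies
\[
 \supp\rho_h\subseteq\supp\rho^\nom_h,\qquad\supp\omega_h\subseteq\supp\omega_h^\nom .
\]
It suffices to show that $s^\star$ has equality in all these inclusions, since the theorem then follows from Theorem \ref{thm-minimax}(iii).

We first record an estimate. Suppose $\supp A\subsetneq\supp B$, and put $A_t=(1-t)A+tB$. On $\supp B$ we have $A_t\ge\delta tI$ for some $\delta>0$. Each eigenvalue of $A_t$ differs from the corresponding eigenvalue of $A$ by $O(t)$, and at least one of the latter is zero on $\supp B$. Hence, as $t\downarrow0$,
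\begin{equation}\label{slope}
 \Tr(A_t\log A_t)\le\Tr(A\log A)-\delta t\log(1/t)+O(t).
\end{equation}
If instead $\supp A=\supp B$, then $\Tr(A_t\log A_t)$ changes only by $O(t)$.

Now put $s_t=(1-t)s^\star+ts^\nom$. Each term of $\Theta$ in Eq.\ \eqref{Theta} is concave and is finite at both ends of this segment. Thus each term decreases by at most $O(t)$ when $s^\star$ is replaced by $s_t$.

Suppose that one of the inclusions is strict for $s^\star$. If it is strict for $\rho^\star_\emptyset$, then by Eq.\ \eqref{slope} the term $-c_0$ increases by at least $\delta t\log(1/t)-O(t)$. Otherwise there is a shortest record $h$ for which it is strict for $\omega_h^\star$, and for this record $\supp\rho_h^\star=\supp\rho_h^\nom$. In the expression
\[
 c(\omega_h)=\Tr(\omega_h\log\omega_h)-\Tr(\rho_h\log\rho_h)-\Tr[\omega_h(I\otimes\log\phi)],
\]
the last two terms then change by $O(t)$, and Eq.\ \eqref{slope} applies to the first. So $-c(\omega_h)$ increases by at least $\delta t\log(1/t)-O(t)$. In both cases $\Theta(s_t)>\Theta(s^\star)$ for small $t>0$, which contradicts the maximality of $\Theta(s^\star)$.
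\end{IEEEproof}

We now specialize to the setting of \eqref{yb-bound}. We allow all initial density matrices, including those that correlate the system with a parameter register.

\begin{corollary}\label{cor-vacuum}
Let $C=C^R$ and $\phi=\Phi\Phi^*$. Then the minimax estimator is the Belavkin filter started from $\rho^\star$. If $\bar E$ is the system operator obtained by taking the vacuum expectation of $E(u^\star)$ over the field, then
\begin{equation}\label{fixed-point}
 \Gamma=\log\Tr\mathcal H(\rho^\nom,\bar E),\qquad \rho^\star=\e^{-\Gamma}\mathcal H(\rho^\nom,\bar E).
\end{equation}
For every true initial state,
\[
 \mathbb P_\tru[E(u^\star)]\le\Gamma+R(\rho^\tru\|\rho^\nom),
\]
with equality at $\rho^\tru=\rho^\star$. No estimator satisfies this with a smaller constant. In particular, $\Gamma\le\log\mathbb P_\nom[\e^{E(u)}]$ for all $u$.
\end{corollary}

\begin{IEEEproof}
Since $\phi$ is pure, $c(\omega)$ is finite only when $\omega=\rho\otimes\phi$. Thus $\omega_l^\star(\rho)=\rho\otimes\phi$, and Eq.\ \eqref{minimax-filter} is the Belavkin filter. Every scenario of finite penalty is prepared from a state $\rho\otimes\phi^{\otimes N}$. Theorem \ref{thm-minimax} therefore gives the bound, the equality and the optimality. It also shows that $\rho^\star$ maximizes $\Tr(\rho\bar E)-R(\rho\|\rho^\nom)$, so Eq.\ \eqref{fixed-point} follows from Eq.\ \eqref{duality}. The last assertion follows by applying \eqref{qef-bound} to $\rho^\star\otimes\phi^{\otimes N}$ and using Theorem \ref{thm-minimax}(ii).
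\end{IEEEproof}

In this case $g_0(\rho)$ is the error of the correctly initialized Belavkin filter. The design reduces to one concave maximization in $d^2-1$ variables, and the filter equation needs no risk-sensitive term.

\begin{remark}
If $\phi$ is mixed, the least favourable environment may use feedback, and $\Gamma$ need not be optimal for prepared scenarios alone. That smaller class can also be treated exactly. Regard $\mathsf H\otimes\mathsf F^{\otimes N}$ as the system, and copy each outcome into a new slice that starts in a pure state. Corollary \ref{cor-vacuum} then gives the optimal constant for prepared states, which is at most the one in \eqref{qef-bound}, for any $\Omega^\nom$. The price is a dimension that grows exponentially with $N$.
\end{remark}

\subsection{The minimax filter for finite penalties}

For a photon number penalty, the argument leading to Eq.\ \eqref{minimax-filter} is not available. We instead propagate a matrix that majorizes the remaining cost. Define
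\[
 \mathcal V_l:=\{V=V^*~:~\Tr(\rho V)\ge g_l(\rho)\mbox{ for all }\rho\ge0\}.
\]
This is a closed convex set of positive semidefinite matrices. Since $g_l$ is concave, homogeneous and upper semicontinuous, we have $g_l(\rho)=\inf_{V\in\mathcal V_l}\Tr(\rho V)$ \cite[Theorem 13.2]{rockafellar}.

\begin{theorem}\label{thm-storage}
Suppose that $c_0$ and $c$ are finite-valued.
\begin{enumerate}
\item[(a)] There is $V_\emptyset\in\mathcal V_0$ such that $\Tr(\rho V_\emptyset)\le\Gamma+c_0(\rho)$ for all density matrices $\rho$.
\item[(b)] For each $V\in\mathcal V_{l-1}$ there are $x_y\in\mathsf U$ and $V_y\in\mathcal V_l$ such that, for all $\omega\ge0$,
\begin{equation}\label{dissipation}
 \sum_y\Tr\big[\mathcal I_l^y(\omega)\big(w_l(X-x_y)^2+V_y\big)\big]\le\Tr[\omega(V\otimes I)]+c(\omega).
\end{equation}
\end{enumerate}
Consider the estimator that starts from $V_\emptyset$ and, on observing $y$, reports $x_y$ and replaces $V$ by $V_y$. This estimator is minimax.
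\end{theorem}

\begin{IEEEproof}
For (b), let $\Xi$ be the left-hand side of Eq.\ \eqref{dissipation} minus the right-hand side. By homogeneity we may restrict $\omega$ to density matrices. For fixed $\omega$,
\[
 \inf_{(x_y,V_y)}\Xi=Q_l(\omega)-\Tr[\omega(V\otimes I)]
 \le g_{l-1}(\Tr_{\mathsf F}\omega)-\Tr[(\Tr_{\mathsf F}\omega)V]\le0 .
\]
Sion's theorem gives $\inf_{(x_y,V_y)}\max_\omega\Xi\le0$. Take a sequence along which $\max_\omega\Xi$ has limit superior at most zero. We have $\mathcal I_l^y(I)=(\Tr P^y)I$ and $V_y\ge0$, so evaluating $\Xi$ at the maximally mixed $\omega$ shows that the matrices $V_y$ remain bounded. Any limit point satisfies Eq.\ \eqref{dissipation}.

Part (a) follows in the same way from
\[
 \inf_{V\in\mathcal V_0}\max_\rho\,[\Tr(\rho V)-c_0(\rho)]=\max_\rho\,[g_0(\rho)-c_0(\rho)]=\Gamma,
\]
where boundedness is obtained at $\rho=I/d$.

Finally, let $V_h$ be the matrix held by the estimator after the record $h$. Applying Eq.\ \eqref{dissipation} to each $\omega_h$ of a scenario and summing, we get
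\[
 J(u,s)+\sum_{|h|=N}\Tr(\rho_hV_h)\le\Tr(\rho_\emptyset V_\emptyset)+\sum_{|h|<N}c(\omega_h)\le\Gamma+C(s).
\]
Since $V_h\ge0$, the estimator is minimax.
\end{IEEEproof}

For a photon number penalty, Eq.\ \eqref{dissipation} becomes the matrix inequality
\begin{equation}\label{lmi}
 M_l^*\Big[\sum_y\big(w_l(X-x_y)^2+V_y\big)\otimes P^y\Big]M_l\le V\otimes I+\gamma\,I\otimes\Lambda .
\end{equation}
Theorem \ref{thm-storage} shows that dissipation inequalities of this form are not conservative: they certify the optimal bound. Both minimax filters have a $d\times d$ state, although computing the functions $g_l$ can be expensive for large $d$.

\section{Robustness against stray photons}

In this section $\phi=\Phi\Phi^*$, $M_l=M$ and $w_l=1$. The mean number of occupied input slices is
\[
 n(s):=\sum_{|h|<N}\Tr[\omega_h(I\otimes\Lambda)].
\]
For two-level slices this is the mean photon number. The relative entropy in \eqref{qef-bound} is infinite as soon as $n(s)>0$, whereas Theorem \ref{thm-storage} gives a finite and optimal bound. We now derive an explicit estimate in terms of the vacuum problem.

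\subsection{Comparison with the vacuum}

One might fear that an environment with quantum memory could add up many weak disturbances coherently. The following lemma shows that only their total photon number matters.

\begin{lemma}\label{lem-photon}
Let $0\le k<l\le N$ and let $s$ be a scenario. Let $s'$ agree with $s$ up to time $k$ and satisfy $\omega_h'=\rho_h'\otimes\phi$ for $|h|\ge k$. Given matrices $0\le A_h\le aI$ for $|h|=l$, put
\[
 \varepsilon=\sum_{|h|=l}\Tr(\rho_hA_h),\qquad
 \varepsilon'=\sum_{|h|=l}\Tr(\rho'_hA_h),\qquad
 n=\sum_{k\le|h|<l}\Tr[\omega_h(I\otimes\Lambda)].
\]
Then $\sqrt\varepsilon\le\sqrt{\varepsilon'}+\sqrt{an}$.
\end{lemma}

\begin{IEEEproof}
Fix $\gamma>a$, and let $S$ be the isometry $\psi\mapsto\psi\otimes\Phi$. Put $B_h=(\gamma I-A_h)^{-1}$ for $|h|=l$. For $k\le|h|<l$, define backwards
\[
 G_h=M^*\Big(\sum_yB_{hy}\otimes P^y\Big)M,\qquad B_h=S^*G_hS .
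\]
By induction $B_h\ge\gamma^{-1}I$. The matrix $G_h^{1/2}SB_h^{-1}S^*G_h^{1/2}$ is an orthogonal projection, so $G_h^{-1}\ge SB_h^{-1}S^*$. It follows that
\[
 M^*\Big(\sum_yB_{hy}^{-1}\otimes P^y\Big)M=G_h^{-1}\ge B_h^{-1}\otimes(I-\Lambda)\ge B_h^{-1}\otimes I-\gamma\,I\otimes\Lambda .
\]
We take the trace against $\omega_h$ and sum over $k\le|h|<l$. Using $B_h^{-1}\ge2\gamma I-\gamma^2B_h$, we obtain
\[
 \gamma-\varepsilon\ge\sum_{|h|=k}\Tr(\rho_hB_h^{-1})-\gamma n
 \ge2\gamma-\gamma^2\sum_{|h|=k}\Tr(\rho_hB_h)-\gamma n .
\]
The recursion for $B_h$ is the adjoint of the evolution with vacuum input. Moreover, $(\gamma-x)^{-1}\le\gamma^{-1}+x/[\gamma(\gamma-a)]$ for $0\le x\le a$. Hence
\[
 \sum_{|h|=k}\Tr(\rho_hB_h)=\sum_{|h|=l}\Tr(\rho_h'B_h)\le\frac1\gamma+\frac{\varepsilon'}{\gamma(\gamma-a)} .
\]
Together these inequalities give $\varepsilon\le\gamma\varepsilon'/(\gamma-a)+\gamma n$. The infimum of the right-hand side over $\gamma>a$ is $(\sqrt{\varepsilon'}+\sqrt{an})^2$.
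\end{IEEEproof}

\subsection{An error bound for long horizons}

Let $W_m$ be the minimax error over $m$ steps for a vacuum field and a completely unknown initial state. This is the constant $\Gamma$ for $c_0=0$ and the entropic $c$. Let $u^{(m)}$ be the estimator that runs a minimax estimator for this problem and restarts it every $m$ steps. We also define the optimal error rate at $\nu$ photons per slice,
\[
 \bar W(\nu):=\limsup_{N\to\infty}\frac1N\min_u\max_{n(s)\le\nu N}J(u,s).
\]

\begin{theorem}\label{thm-photon}
If $N$ is a multiple of $m$, then every scenario satisfies
\begin{equation}\label{photon-bound}
 \sqrt{\frac{J(u^{(m)},s)}N}\le\sqrt{\frac{W_m}m}+\Delta\sqrt{\frac{m\,n(s)}N}.
\end{equation}
Moreover, $\lim_{\nu\downarrow0}\bar W(\nu)=\bar W(0)=\inf_mW_m/m$.
\end{theorem}

\begin{IEEEproof}
Divide time into blocks of length $m$, and let $n_b$ be the contribution of block $b$ to $n(s)$. For $l$ in block $b$, let $\varepsilon_l$ be the true error at time $l$. Let $\varepsilon_l'$ be the error when the input is switched to the vacuum at the start of that block. Lemma \ref{lem-photon} with $a=\Delta^2$ gives
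\[
 \sqrt{\varepsilon_l}\le\sqrt{\varepsilon_l'}+\Delta\sqrt{n_b}.
\]
Conditioned on the record before the block, the system is in some density matrix, and the estimator is restarted. Therefore the sum of $\varepsilon'_l$ over the block is at most $W_m$. Minkowski's inequality now yields
\[
 \sqrt{J(u^{(m)},s)}\le\sqrt{NW_m/m}+\Delta\sqrt{m\,n(s)},
\]
which is Eq.\ \eqref{photon-bound}.

An incomplete last block adds at most $m\Delta^2$ to the error. Hence $\bar W(\nu)^{1/2}\le(W_m/m)^{1/2}+\Delta(m\nu)^{1/2}$ for every $m$. On the other hand, $n(s)=0$ holds exactly for vacuum inputs, so
\[
 \bar W(\nu)\ge\bar W(0)=\limsup_{N\to\infty}W_N/N\ge\inf_mW_m/m .
\]
Letting $\nu\downarrow0$ and then minimizing over $m$ proves the second assertion.
\end{IEEEproof}

\begin{remark}
If each slice has duration $\lambda^2$, then $m\,n(s)/N$ is the restart time $m\lambda^2$ multiplied by the mean photon flux $n(s)/(N\lambda^2)$. The last term in Eq.\ \eqref{photon-bound} thus depends neither on the discretization step nor on the interaction. If every record has positive probability for every initial state under vacuum input, then Theorem \ref{thm-minimax}(iii) shows that $u^{(m)}$ is a periodically restarted Belavkin filter.
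\end{remark}

\section{Examples}

We treat three models of a two-level atom, all with the two-level slices and the projections $P^\pm$ of \cite{yb}. The first shows why the time-ordered cost has to be modified. The second compares the optimal bound with the earlier ones. The third gives the exact sensitivity of a decaying atom to stray photons.

\subsection{Unitary rotation model}

Let $N=2$, $X={\rm diag}\{1,0\}$ and $M_l=H\otimes I$, where
\[
 H=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
 \chi=\frac1{\sqrt5}\begin{bmatrix}1\\2\end{bmatrix}.
\]
We take $H\chi$ as both the true and the nominal initial vector, so the relative entropy vanishes. The atom is in the state $\chi$ at time $1$ and in the state $H\chi$ at time $2$, and the record is independent of it. The variance of $X$ in $H\chi$ is $9/100$. Therefore every estimator has
\[
 \mathbb P_\tru[E(u)]\ge9w_2/100 .
\]
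Now let $w_1=\log4$, and use the constant estimates $0$ at time $1$ and $1$ at time $2$. The loss matrices are $K_1=w_1X$ and $K_2=w_2(I-X)$. Since $\e^{K_1/2}={\rm diag}\{2,1\}$, the vector $H\e^{K_1/2}\chi=[\sqrt{8/5},\,0]^{\mathsf T}$ lies in the kernel of $K_2$. Consequently,
\[
 \min_u\mathbb P_\nom[Z(u)]\le\big\|\e^{K_2/2}H\e^{K_1/2}\chi\big\|^2=8/5
\]
for every $w_2$. As $w_2\to\infty$, the right-hand side of \eqref{yb-bound} stays bounded at the optimal estimator of \cite{yb}, while the true error diverges. This does not contradict \eqref{yb-bound}. It shows that $\log Z(u)$ cannot be replaced there by $E(u)$, or by any fixed positive multiple of it.

\subsection{Reset model}

Let $M$ swap the atom with the slice and then apply a unitary $B$ to the atom. Put $X=P^+$, $\chi=B\Phi$ and $w_l=w$, and suppose that $p=\langle\chi,X\chi\rangle$ lies in $(0,1/2)$. Then
\[
 \mathcal I^y(\varrho\otimes\phi)=\Tr(P^y\varrho)\,\chi\chi^* .
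\]
With vacuum input, the conditional state is $\chi\chi^*$ after every step, whatever the initial state. For the entropic penalty, the minimax estimate is therefore the constant $p$, and
\[
 \Gamma=Nwp(1-p).
\]
The tilt multiplies a multiple of $\chi\chi^*$ by $\e^{\langle\chi,K\chi\rangle}$. Thus the same estimator has $\log F(u)=\Gamma$, and Theorem \ref{thm-rs} is sharp in this model.

The observables $j_l(X)$ commute with each other and with the observations. For $l\ge1$ they are independent Bernoulli variables with mean $p$, and the observation at time $l$ reveals $j_{l-1}(X)$. Hence $Z(u)=\e^{E(u)}$. By backward induction, both earlier costs are minimized by the constant estimate $\tilde x$ that minimizes the strictly convex function
\[
 z(x)=p\,\e^{w(1-x)^2}+(1-p)\,\e^{wx^2},
\]
and their minimum is $z(\tilde x)^N$.

Take $w=8\log(1/p)$. Then $z(x)\ge p\,\e^{w/4}=\e^{w/8}$ for all $x$, so the constants in \eqref{yb-bound} and \eqref{qef-bound} are at least $Nw/8$. This exceeds $\Gamma$ by a factor of at least $1/(8p)$. Furthermore, $z'(1/4)<0$, because $3p\,\e^{w/2}>1-p$. Thus $\tilde x>1/4$, and the true error of both earlier estimators is at least $Nw(1-p)/16$. This is $1/(16p)$ times the error of the minimax estimator, for every true initial state of finite relative entropy. Both ratios diverge as $p\to0$.

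Tuning $w$ reduces the gap between the bounds but does not remove it. The function $w^{-1}\log\min_xz(x)$ is nondecreasing in $w$, and it equals
\[
 p(1-p)+\tfrac w2\,p(1-p)(1-2p)^2+O(w^2).
\]
Hence, on a relative entropy ball of radius $r>0$, the best bound on the unweighted error obtainable from \eqref{qef-bound} exceeds the exact value $Np(1-p)$ by at least a constant multiple of $\sqrt N$.

\begin{remark}
This model also shows that Eq.\ \eqref{photon-bound} is sharp to leading order. Take $w=m=1$ and write $p=\sin^2\alpha$, so that $\Delta=1$ and $\sqrt{W_1}=\frac12\sin2\alpha$. Prepare each slice in a pure state at a small angle $\beta$ from $\Phi$, chosen so that the mean of $X$ becomes $\sin^2(\alpha+\beta)$. Then $n(s)/N=\sin^2\beta$, and every estimator has $\sqrt{J/N}\ge\frac12\sin(2\alpha+2\beta)$. The upper bound \eqref{photon-bound} is $\frac12\sin2\alpha+\sin\beta$. Both expressions equal $\alpha+\beta$ up to terms of third order.
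\end{remark}

\subsection{Spontaneous emission model}

Let $|{\rm e}\rangle$ and $|{\rm g}\rangle$ be the excited and ground states of the atom, and let $|0\rangle=\Phi$ and $|1\rangle$ be the number states of a slice. For $0<\theta<\pi/2$, the interaction fixes $|{\rm g},0\rangle$ and $|{\rm e},1\rangle$, and
\[
 M|{\rm e},0\rangle=\cos\theta\,|{\rm e},0\rangle+\sin\theta\,|{\rm g},1\rangle,\qquad
 M|{\rm g},1\rangle=\cos\theta\,|{\rm g},1\rangle-\sin\theta\,|{\rm e},0\rangle .
\]
We estimate the excited population $X=|{\rm e}\rangle\langle{\rm e}|$ with $w_l=1$. Put $\kappa=\cos\theta$ and
\[
 b=\frac\kappa{1-\kappa},\qquad\gamma=\frac{1+\kappa}{1-\kappa}=\cot^2\frac\theta2 .
\]
With $x_y=0$ and $V=V_y=bX$, the inequality \eqref{lmi} reads
\[
 (1+b)M^*(X\otimes I)M\le bX\otimes I+\gamma I\otimes\Lambda .
\]
Both sides preserve the total excitation number. The inequality is immediate on $|{\rm g},0\rangle$ and $|{\rm e},1\rangle$. On the one-excitation subspace it follows from the Cauchy--Schwarz inequality, since $\kappa^2/b+\sin^2\theta/\gamma=1/(1+b)$. Summing over the records as in Theorem \ref{thm-storage}, we find that the zero estimator satisfies
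\begin{equation}\label{emission}
 J(0,s)\le b\Tr(\rho_\emptyset X)+\gamma\,n(s)
\end{equation}
for every horizon and every environment.

No estimator can do better in the coefficient of $n(s)$. To see this, start the atom in $|{\rm g}\rangle$ and the field in
\[
 \sqrt{1-\epsilon^2}\,\Phi^{\otimes N}+\epsilon N^{-1/2}\sum_{l=1}^N|1_l\rangle,
\]
where $|1_l\rangle$ has a single photon, in slice $l$. Then $n(s)=\epsilon^2$. At time $l$, the component with an excited atom is $\epsilon a_l|{\rm e}\rangle\otimes\Phi^{\otimes N}$, where $a_0=0$ and $a_l=\kappa a_{l-1}-N^{-1/2}\sin\theta$. Solving this recursion gives $a_l^2=\gamma(1-\kappa^l)^2/N$. For $|h|=l$ we have $\Tr(\rho_hX)=2^{-l}\epsilon^2a_l^2$ and $\Tr\rho_h=2^{-l}+O(\epsilon)$. Since $v(\rho_h)=\Tr(\rho_hX)-[\Tr(\rho_hX)]^2/\Tr\rho_h$, it follows that
\[
 \lim_{\epsilon\to0}\frac{\min_uJ(u,s)}{n(s)}=\frac\gamma N\sum_{l=1}^N(1-\kappa^l)^2 .
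\]
The right-hand side tends to $\gamma$ as $N\to\infty$. Thus, for an atom starting in its ground state, $\cot^2(\theta/2)$ is exactly the smallest error per stray photon that can be guaranteed for all horizons. For the same field states, the right-hand side of \eqref{qef-bound} is infinite.

\end{document}
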